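\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\de}{\partial}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The radiation condition in open waveguides:\\
the sharp $L^2$ threshold}
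\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Helmholtz equation for a slab waveguide in $\RR^2$ or a
fibre in $\RR^3$, with a bounded real perturbation which is only square
integrable along the guide. No smallness, sign or smoothness is assumed.

At almost every frequency, an averaged Sommerfeld-Rellich condition
selects exactly one solution. This solution is given by limiting
absorption, and every guided channel stays open. The exponent $2$ is
optimal: an explicit perturbation of size $|z|^{-1/2}$ destroys existence
on a whole interval of frequencies.
\end{abstract}

\section{Introduction}

A radiation condition should recognize the physical solution of the
Helmholtz equation from its behaviour at infinity. For media which are
homogeneous far away, the conditions of Sommerfeld and Rellich do so. In an
open waveguide, part of the energy travels in guided modes, which do not
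spread and so feel the imperfections of the guide along its whole length.
We determine how slowly these imperfections may decay if a condition of
Sommerfeld type is still to select a solution.

Let $d=1$ or $d=2$, and consider
\begin{equation}\label{helm}
L_ku:=\Delta u+[k^2n(x)^2+k^2m(x,z)+p(x,z)]u=f,\qquad (x,z)\in\RR^d\times\RR .
\end{equation}
The profile $n$ is measurable, lies between two positive constants and is
not a.e.\ constant. If $d=1$, it equals a constant $n_\pm$ for $\pm x>h$,
and we put $n_\infty=\max(n_+,n_-)$. If $d=2$, it equals a constant
$n_\infty$ for $|x|>h$. The functions $m$ and $p$ are the perturbation.

For $k>0$, the operator $T_k=\Delta_x+k^2n^2$ has finitely many eigenvalues
$\beta_1^2,\dots,\beta_M^2$ above $k^2n_\infty^2$. We take $\beta_l>0$ and
real orthonormal eigenfunctions $e_1,\dots,e_M$, the \emph{guided modes}.
A field $u$ has guided components $U_l$ and a radiating part $u_0$:
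\begin{equation}\label{split}
U_l(z)=\int u(x,z)e_l(x)\,dx,\qquad u_0=u-\sum_{l=1}^M U_l(z)e_l(x).
\end{equation}

Xu \cite{Xu} and Ciraolo and Magnanini \cite{CM} proposed to impose a
separate Sommerfeld condition on each of these parts. For $d=1$ and $m=0$,
Ciraolo \cite{Ci} proved existence and uniqueness under such a condition
for perturbations extending to infinity along the guide. There $p$ must be
small and must satisfy a decay condition which, for a power $|z|^{-s}$,
means $s>2$. Whether this rate can be improved is left open in \cite{Ci}.

Radiation conditions are also available for compact defects \cite{BDHC},
periodic layers \cite{KL} and networks with straight ends \cite{EM,EMQV}.
The scattering theory of perturbed stratified media and fibres is developed
in \cite{We,DP,Ch}. The results for decaying perturbations that we know of
require short-range decay ($s>1$), or else additional structure such as
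decay of derivatives.

On the line, one can go much further at almost every energy. The absolutely
continuous spectrum survives for $s>1/2$ \cite{CK,Re} and for all $L^2$
potentials \cite{DK}; see \cite{De1} for closed strips. For Dirac operators
with $L^2$ potentials, almost all eigenfunctions are bounded in the Ces\`aro
sense \cite{Gu}, an analogue of the theorem of M\'ate, Nevai and Totik
\cite{MNT}. In higher dimensions, however, Simon's $L^2$ conjecture has
recently been disproved \cite{BY}. An open waveguide lies between these two
situations, since its one-dimensional channels exchange energy with a
continuum of radiating waves.

Let $r=|(x,z)|$ and $B_R=\{r<R\}$. We call $u\in H^1_{\rm loc}$
\emph{outgoing} if
\begin{equation}\label{growth}
\sup_{R\ge1}\frac1R\int_{B_R}\big(|u|^2+|\nabla u|^2\big)<\infty
\end{equation}
and
\begin{equation}\label{rad}
\lim_{R\to\infty}\frac1R\bigg[\int_{B_R}|\de_ru_0-iknu_0|^2
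+\sum_{l=1}^M\int_{-R}^R|U_l'-i\beta_l\sgn(z)U_l|^2dz\bigg]=0 .
\end{equation}
This is the modal condition of \cite{CM,Ci} in averaged form, without the
weight $\sqrt R$ that \cite{Ci} puts on the guided terms. It involves only
the unperturbed guide. We assume:
\begin{enumerate}[(H1)]
\item $m$ and $p$ are real, bounded and vanish for $|x|>h$, and
$\inf(n^2+m)>0$;
\item the function
\[
q(z)=\sup\Big\{\int(|m|+|p|)(x,z)\,|\vp(x)|^2dx:\ \|\vp\|_{H^1(\RR^d)}=1\Big\}
\]
belongs to $L^2(\RR)$.
\end{enumerate}
By Sobolev's inequality, (H2) holds if $m,p\in L^2(\RR^{d+1})$, and in
particular for decay $|z|^{-s}$ with $s>1/2$. By the trace inequality, it
also covers wall roughness: the smooth boundary of a step-index core may be
displaced arbitrarily, provided that the maximal displacement at height $z$
is bounded and square integrable in $z$.

Write $\jp{x}=(1+|x|^2)^{1/2}$. A source $f$ is \emph{admissible} if
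$\jp{x}^2\jp{z}^sf\in L^2$ for some $s>1/2$.

\begin{theorem}\label{teo1}
Assume {\rm(H1)} and {\rm(H2)}. For almost every $k>0$, the following
statements hold.
\begin{enumerate}[(i)]
\item For every admissible $f$, equation \eqref{helm} has exactly one
outgoing solution $u$.
\item This solution is the limit in $L^2_{\rm loc}$, as $\ep\downarrow0$,
of the $H^1$ solutions of $L_{k+i\ep}u_\ep=f$.
\item There is a linear map $f\mapsto(c_+,c_-)\in\CC^M\times\CC^M$ such that
\[
\lim_{R\to\infty}\frac1R\int_0^R\sum_{l=1}^M\beta_l|U_l(\pm z)|^2dz=|c_\pm|^2 ,
\]
and it sends $C_c^\infty(\RR^{d+1})$ onto $\CC^{2M}$.
\end{enumerate}
\end{theorem}

Thus the guided power reaching each end is well defined, and neither
backscattering nor radiation loss closes any of the $2M$ channels. The next
theorem shows that $L^2$ cannot be replaced by any $L^t$ with $t>2$, even
for small perturbations.

\begin{theorem}\label{teo2}
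Let $d=1$ or $d=2$. There are a step-index profile $n$, an interval
$I\subset(0,\infty)$ of positive length, a real $w\in C_c^\infty(\RR^d)$ and
constants $K_0,K_1,\eta_0>0$ with the following property. Let
$0<\eta\le\eta_0$, $m=0$, $p=0$ for $z<1$, and
\begin{equation}\label{chirp}
p(x,z)=\frac{2\eta}{\sqrt z}\,w(x)\cos\theta(z),\qquad
\theta'(z)=K_0+K_1\cos(\log z),\qquad z\ge1 .
\end{equation}
Then, for every $k\in I$, there is an admissible $f$ for which \eqref{helm}
has no outgoing solution.
\end{theorem}

The grating \eqref{chirp} couples two forward modes to a single backward
one. The imbalance forces energy through the guide, but that energy keeps a
backward component at arbitrarily large distances. The first effect is known
for disordered wires as a perfectly conducting channel; see \cite{LSS}. A
variant of the example shows that ``almost every'' cannot be replaced by
``every'' in Theorem \ref{teo1} (Remark \ref{rem}).

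\medskip

Section \ref{sec prel} treats the radiating part of the unperturbed Green's
operator, a weak form of limiting absorption, and reciprocity.

In Section \ref{sec teo1} we prove Theorem \ref{teo1}. The radiating part
turns out to be square integrable near the core, so that it acts on the
guided modes as an integrable source. This leaves a system of ordinary
differential equations with $L^2$ coefficients, for which we prove a result
of M\'ate-Nevai-Totik type. Our argument adapts the sum rules of \cite{DK}
and the entropy method of \cite{BD} to several modes with different
velocities and nonlinear dependence on $k$.

Section \ref{sec teo2} contains the proof of Theorem \ref{teo2}.

We leave two questions open. The first is whether the average can be omitted
in the guided terms of \eqref{rad}; on the line this is a problem of
nonlinear Carleson type (see \cite{De2}). The second is whether Theorem
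\ref{teo2} has an analogue for guides with only one or two modes.

\section{Preliminaries}\label{sec prel}

We use the spaces
\[
\LL_\pm=\jp{x}^{\pm2}L^2(\RR^d),\qquad X=\jp{x}^2H^1(\RR^d),\qquad
X'=\jp{x}^{-2}H^{-1}(\RR^d),
\]
and write $L^2(X)$ for $L^2(\RR_z;X)$, and so on. A hat denotes the Fourier
transform in $z$, with dual variable $\xi$. Put $V=k^2m+p$. By (H1), $q$ is
bounded and, locally uniformly in $k$,
\begin{equation}\label{Vbound}
\|V(\cdot,z)\|_{X\to X'}\le Cq(z).
\end{equation}
We also put
\[
\beta=\diag(\beta_l),\qquad EU=\sum_lU_le_l,\qquad
E^T\vp=\Big(\int e_l\vp\,dx\Big)_l,\qquad \Pi=1-EE^T .
\]
Then \eqref{split} reads $U=E^Tu$, $u_0=\Pi u$.

Fix $k_0>0$. By analytic perturbation theory \cite[Ch.~VII]{Ka}, the guided
eigenpairs at $k_0$ can be chosen to extend analytically to a disc $D$
centred at $k_0$. They are real on $I=D\cap\RR$ and satisfy $E^TE=1$, and
$e^{\mu|x|}e_l$ is analytic with values in $H^2$ for some $\mu>0$. On $I$,
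\begin{equation}\label{group}
\beta_l\frac{d\beta_l}{dk}=k\int n^2e_l^2\,dx>0 .
\end{equation}
We put $D_+=D\cap\{\Im k>0\}$, and we shrink $D$ when necessary.

\begin{lemma}\label{transverse}
Let $k_0$ lie outside a certain discrete set of \emph{cut-off frequencies},
and let $D$ be small. Then $(T_k-\xi^2)^{-1}\Pi:\LL_-\to\LL_+$ extends from
$\RR\times D_+$ to a bounded, norm continuous function of
$(\xi,k)\in\RR\times(D_+\cup I)$. If $d=1$, it is also uniformly bounded
from $\LL_-$ to $L^\infty$.
\end{lemma}

In particular, $T_k$ has no further guided modes for $k\in I$.

\begin{proof}
Given $c>0$, for $D$ small and $|\xi|\ge k_0n_\infty+c$ the operator is
continuous in $(\xi,k)$ and uniformly bounded from $L^2$ to $H^1$. By
compactness, it remains to study $(T_k-\xi^2)^{-1}$ near a point
$(\xi_0,k_0)$ with $|\xi_0|\le k_0n_\infty$. Put
$\nu_k=k^2(n^2-n_\infty^2)$. We shall use the following observation. If
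$k^2\notin\RR$ and
\begin{equation}\label{threshold}
\Delta_x\psi+\nu_k\psi=0,\qquad \int|\nabla\psi|^2=\int\nu_k|\psi|^2 ,
\end{equation}
then both integrals vanish. So $\psi$ is constant, and $\psi=0$ because $n$
is not constant.

\emph{The case $d=1$.} Let $\kappa_\pm=(k^2n_\pm^2-\xi^2)^{1/2}$ lie in the
closed first quadrant. Let $\psi_\pm$ solve $T_k\psi=\xi^2\psi$ and equal
$e^{\pm i\kappa_\pm x}$ for $\pm x>h$. The resolvent kernel is
$\psi_-(\min(x,y))\,\psi_+(\max(x,y))$ divided by the Wronskian of
$\psi_-$ and $\psi_+$. By the explicit form of solutions in $|x|>h$, the
numerator is bounded by $C\min(\jp x,\jp y)$. Hence it suffices to show that
the Wronskian is not zero at $(\xi_0,k_0)$.

If it is zero, the constancy of $\Im(\bar\psi_+\psi_+')$ gives
$\Re\kappa_\pm=0$, so $|\xi_0|=k_0n_\infty$. With $\xi=kn_\infty$ and
$\kappa_\pm=ik(n_\infty^2-n_\pm^2)^{1/2}$, the Wronskian is an entire
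function of $k$. By \eqref{threshold}, it has no zeros in the open first
quadrant. Its positive zeros therefore form a discrete set; these are the
cut-off frequencies.

\emph{The case $d=2$.} Let $\kappa=(k^2n_\infty^2-\xi^2)^{1/2}$ lie in the
closed first quadrant, and let $R_0(\kappa):\LL_-\to\LL_+$ have kernel
$-\frac i4H_0^{(1)}(\kappa|x-y|)$. This operator is compact, and norm
continuous for $\kappa\ne0$. The function $\psi=(T_k-\xi^2)^{-1}\vp$ solves
\begin{equation}\label{LS}
\psi=R_0(\kappa)(\vp-\nu_k\psi).
\end{equation}
For $k=k_0$ and $\kappa>0$, the operator $1+R_0(\kappa)\nu_k$ is injective
on $\LL_+$, by Rellich's theorem and unique continuation. So it is
invertible, which settles the case $|\xi_0|<k_0n_\infty$.

As $\kappa\to0$, we have $R_0(\kappa)\vp=\lambda(\kappa)\int\vp+(R_1+o(1))\vp$.
Here $\lambda(\kappa)\to\infty$, the kernel of $R_1$ is
$\frac1{2\pi}\log|x-y|$, and $o(1)$ refers to the Hilbert-Schmidt norm. With
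the extra unknown $t=\lambda\int(\vp-\nu_k\psi)$, equation \eqref{LS} becomes
\[
\psi-t+(R_1+o(1))\nu_k\psi=(R_1+o(1))\vp,\qquad
\int\nu_k\psi+\frac t\lambda=\int\vp .
\]
The operator on the left tends in norm to
$(\psi,t)\mapsto(\psi-t+R_1\nu_k\psi,\int\nu_k\psi)$. This is a compact
perturbation of the identity of $\LL_+\oplus\CC$, entire in $k$. For an
element of its kernel, $\psi$ is bounded and $\nabla\psi=O(|x|^{-2})$, so
\eqref{threshold} holds. By the analytic Fredholm theorem, the limit
operator is invertible outside a discrete set of $k$, whose positive points
are the cut-off frequencies. For any other $k_0$, the system is continuously
invertible near $(\kappa,k)=(0,k_0)$.
\end{proof}

From now on $k_0$ is not a cut-off frequency. For $k\in D_+$, let
$G_0(k)=\Pi(\Delta+k^2n^2)^{-1}$. The sources in the next lemma are only
square integrable in $z$.

\begin{lemma}\label{radiating}
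The operators $G_0(k):L^2(X')\to L^2(X)$ are uniformly bounded and extend
strongly continuously to $D_+\cup I$. For $k\in I$ and $\vp\in L^2(X')$, the
function $v=G_0(k)\vp$ is outgoing and satisfies $E^Tv=0$ and
$(\Delta+k^2n^2)v=\Pi\vp$.
\end{lemma}

\begin{proof}
Let $v_1=(\Delta-1)^{-1}\vp$. Then $\jp x^2v_1\in H^1(\RR^{d+1})$ and
\[
G_0\vp=\Pi v_1-G_0\big((1+k^2n^2)v_1\big).
\]
Functions in $H^1(\RR^{d+1})$ are outgoing, so we may assume
$\vp\in L^2(\LL_-)$. Lemma \ref{transverse} and Plancherel's theorem give
boundedness and strong continuity with values in $L^2(\LL_+)$. The equation
for $v$ improves this to $L^2(X)$. It remains to show that $v$ is outgoing
for real $k$. By interior estimates, a bound for $R^{-1}\int_{B_R}|v|^2$
implies one for the gradient.

Let $d=1$. Lemma \ref{transverse} gives
$\sup_x\|v(x,\cdot)\|_{L^2}\le C\|\vp\|$, so the supremum in \eqref{growth}
is at most $C\|\vp\|^2$. Hence it suffices to check \eqref{rad} for a dense
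set of $\vp$. Take $\hat\vp\in C_c^\infty(\RR^2)$ vanishing near
$|\xi|=kn_\pm$ and $|\xi|=\beta_l$. Then $v$ is in $H^1$ of every strip
$|x|<x_1$. For $\pm x>x_1$ with $x_1$ large, $v$ is the sum of an $H^1$
function and
\[
\int\gamma_\pm(\xi)e^{i(\pm\kappa_\pm x+\xi z)}d\xi,\qquad
\gamma_\pm\in C_c^\infty(-kn_\pm,kn_\pm).
\]
By stationary phase, applying $\de_r-ikn_\pm$ to this integral gives
$O(r^{-3/2})$ in that half-plane. This proves \eqref{rad}.

Let $d=2$. Then $\hat v=R_0(\kappa)\hat\psi$, where
$\psi=\Pi\vp-\nu_kv\in L^2(\LL_-)$. We claim that, for every
$\psi\in L^2(\LL_-)$, the function defined by this formula satisfies
\begin{equation}\label{free}
\int_{B_R}|v|^2\le CR\|\psi\|^2_{L^2(\LL_-)},\qquad R\ge1 .
\end{equation}
The norm of $R_0(\kappa)$ has only a logarithmic singularity, so
$\psi\mapsto v$ is continuous into $L^2_{\rm loc}$. We may therefore take
$\psi\in C_c^\infty(\RR^3)$, in which case $v$ is the classical radiating
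solution of $(\Delta+k^2n_\infty^2)v=\psi$.

Let $\chi(\tau)$ be smooth, supported in $|\tau|<kn_\infty/2$ and equal to
$1$ for $|\tau|\le kn_\infty/4$. The operator $(1-\chi(D_x))R_0(\kappa)$ is
uniformly bounded on $L^2$ for $\kappa\notin[kn_\infty/8,kn_\infty]$. For
$\kappa$ in that interval, we use
$\int_{|x|<R}|H_0^{(1)}(\kappa|x-y|)|^2dx\le CR$ and $\LL_-\subset L^1$.
Plancherel's theorem in $z$ then gives \eqref{free} for $(1-\chi(D_x))v$.

For the remaining part, fix $z$ and put
$\zeta=(k^2n_\infty^2-|\tau|^2)^{1/2}$. The Fourier transform in $x$ of
$\chi(D_x)v(\cdot,z)$ is
\[
\frac{\chi(\tau)}{2i\zeta}\iint e^{i\zeta|z-z'|-i\tau\cdot x}\psi(x,z')\,dx\,dz' .
\]
Its modulus is at most
$C(\|\hat\psi_<(\zeta)\|_{\LL_-}+\|\hat\psi_>(-\zeta)\|_{\LL_-})$, where
$\psi_<$ and $\psi_>$ are the restrictions of $\psi$ to $z'<z$ and $z'>z$.
Since $|\tau|\,d|\tau|=-\zeta\,d\zeta$, we obtain
$\|\chi(D_x)v(\cdot,z)\|_{L^2}\le C\|\psi\|$, uniformly in $z$. This proves
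\eqref{free}.

By density, \eqref{rad} holds with $n_\infty$ in place of $n$. The
difference is harmless, because $G_0\vp$ is square integrable on
$\{|x|\le h\}$.
\end{proof}

Assume (H2), and introduce the weight and the space of sources
\[
\varrho(z)=q(z)+\frac1{\jp z^{1/2}\log(2+|z|)},\qquad \FF=\varrho L^2(X').
\]
Then $\varrho\in L^2\cap L^\infty$. The space $\FF$ contains all admissible
sources, and $C_c^\infty$ is dense in it.

We recall the theorem of Birman and \`Entina \cite[\S6.1]{Ya}: if $H$ is
self-adjoint and $A$ is Hilbert-Schmidt, then $A(H-\lambda)^{-1}A^*$ has
non-tangential limits in norm at almost every real point.

\begin{lemma}\label{lap}
For almost every $k>0$, the operators $L_{k+i\ep}^{-1}:H^{-1}\to H^1$
converge in norm as maps from $\FF$ to $\varrho^{-1}L^2(X)$, as
$\ep\downarrow0$.
\end{lemma}

\begin{proof}
The operator $H=-(n^2+m)^{-1}(\Delta+p)$ is self-adjoint in $L^2$ with
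weight $n^2+m$. Its domain is $H^2$ and its form domain is $H^1$. For large
$c$, the operator $A_1=\varrho(H+c)^{-1/2}$ is bounded into $L^2(X)$.
Regarding $L^2(X')$ as the dual of $L^2(X)$, we have
\[
\varrho L_k^{-1}\varrho=-A_1(H+c)(H-k^2)^{-1}A_1^* .
\]
Let $J$ be a bounded open interval and $A=\varrho\,1_J(H)$. The right side
is $-A(H-k^2)^{-1}A^*$ plus a term analytic in $k^2$ across $J$. So it
suffices to show that $A$ is Hilbert-Schmidt.

Let $\vp$ be a unit vector in the range of $1_J(H)$. Then $\vp$ and $H\vp$
are bounded in $H^2(\RR^{d+1})\subset L^\infty$. Hence $\Delta\vp$, and
therefore $\nabla\vp$, is bounded in $L^\infty$. By Bessel's inequality,
$\sum_j(|\vp_j|^2+|\nabla\vp_j|^2)\le C$ pointwise for any orthonormal basis
$(\vp_j)$ of that range. Thus
$\|A\|_{\rm HS}^2\le C\int\varrho^2\jp x^{-4}dx\,dz<\infty$.
\end{proof}

We note that \eqref{growth} implies, for every $c>0$,
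\begin{equation}\label{tube}
\int_{|z|<R}\int e^{-c|x|}\big(|u|^2+|\nabla u|^2\big)dx\,dz\le C_cR,
\qquad R\ge1 .
\end{equation}
In particular, $EU$ and $u_0$ satisfy \eqref{growth} too. The last lemma of
this section holds for every $k>0$ and does not use (H2).

\begin{lemma}\label{reciprocity}
Let $u$ and $v$ be outgoing, with $L_ku=f$ and $L_kv=g$ in $L^2_{\rm loc}$.
If $fv$ and $gu$ are integrable, then $\int fv=\int gu$. If $f\bar u$ is
integrable, then $\Im\int f\bar u\ge0$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and non-increasing, equal to $1$ on $[0,1/2]$ and to
$0$ on $[1,\infty)$. Put $\chi_R=\chi(r/R)$ and
$\vartheta_R(t)=|\chi'(t/R)|/R$. Green's formula gives
\[
\int\chi_R(fv-gu)=\int\nabla\chi_R\cdot(u\nabla v-v\nabla u).
\]
Insert $u=u_0+EU$ and $v=v_0+E\tilde U$. In the terms containing a guided
factor, replace $\nabla\chi_R(x,z)$ by $\nabla\chi_R(0,z)$. The two differ
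by $O(|x|/R^2)$, so by \eqref{tube} the error is $O(1/R)$. After this
replacement only $z$-derivatives occur in those terms, and the mixed ones
vanish by orthogonality in $x$. Up to $o(1)$, we are left with
\[
\int\vartheta_R(r)(v_0\de_ru_0-u_0\de_rv_0)
+\int\vartheta_R(|z|)\sgn(z)\,(\tilde U^TU'-U^T\tilde U')\,dz .
\]
This tends to $0$ by \eqref{growth} and \eqref{rad}. The same computation
with $\bar u$ in place of $v$ gives
\[
\Im\int\chi_Rf\bar u=\int\vartheta_R(r)\,kn|u_0|^2
+\int\vartheta_R(|z|)\,U^*\beta U\,dz+o(1). \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{teo1}}\label{sec teo1}

For a small $\delta>0$, put $q_0=q\,1_{\{q\le\delta\}}$ and
$P(z,k)=1_{\{q\le\delta\}}E^TVE$. The matrix $P$ is symmetric, analytic in
$k\in D$ and real for $k\in I$. Moreover $\|P\|\le Cq_0$, with $C$
independent of $\delta$. We first study the system
\begin{equation}\label{ode}
U''+(\beta^2+P)U=0,\qquad z>0 .
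\end{equation}
Write $W(U_1,U_2)=U_1^TU_2'-(U_1')^TU_2$ for the Wronskian. The forward and
backward amplitudes of $U$ are
\begin{equation}\label{ab}
a=\tfrac12(\beta^{1/2}U-i\beta^{-1/2}U'),\qquad
b=\tfrac12(\beta^{1/2}U+i\beta^{-1/2}U').
\end{equation}
With $Q=\frac12\beta^{-1/2}P\beta^{-1/2}$, system \eqref{ode} becomes
\begin{equation}\label{first}
Y'=iJ\mathcal HY,\quad Y=\begin{pmatrix}a\\ b\end{pmatrix},\quad
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\mathcal H=\begin{pmatrix}\beta+Q&Q\\ Q&\beta+Q\end{pmatrix}.
\end{equation}
Let $\ep=\Im k>0$. Cauchy's estimates give
$\|\Im P\|+\|\Im Q\|\le C\ep q_0$. By \eqref{group}, if $D$ and $\delta$ are
small, then
\begin{equation}\label{dissip}
c\ep\le\Im\mathcal H\le C\ep,\qquad \Im(\beta^2+P)\ge c\ep .
\end{equation}

\begin{lemma}\label{weyl}
Let $\delta$ be small. There are $M\times M$ matrix solutions
$\Theta(\cdot,k)\in H^2(0,\infty)$ of \eqref{ode}, for $k\in D_+$, such that
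the following holds for almost every $k\in I$.
\begin{enumerate}[(a)]
\item As $\ep\downarrow0$, $\Theta(\cdot,k+i\ep)$ converges in
$C^1_{\rm loc}$ to a solution $\Theta(\cdot,k)$, and
$\varrho\Theta(\cdot,k+i\ep)\to\varrho\Theta(\cdot,k)$ weakly in
$L^2(0,\infty)$.
\item The limit satisfies $W(\Theta,\Theta)=0$. For its amplitudes, the
constant matrix $\Phi_0=a^*a-b^*b$ is positive definite.
\item Its backward amplitude satisfies $R^{-1}\int_0^R\|b\|^2dz\to0$ as
$R\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: decaying solutions.} Let $k\in D_+$. By \eqref{dissip}, the
form
\[
\mathfrak t(U,\vp)=i\vp(0)^*U(0)+\int_0^\infty
\big(\vp^*(\beta^2+P)U-(\vp')^*U'\big)dz
\]
satisfies $|\mathfrak t(U,U)|\ge c_\ep\|U\|^2_{H^1}$. Define the Green's
matrix $\GG$ by $\mathfrak t(\GG(\cdot,z)y,\vp)=\vp(z)^*y$ for $y\in\CC^M$.
It is analytic in $k$, and bounded in both space variables locally uniformly
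in $k$. Also $\GG(z,z')^T=\GG(z',z)$. Taking $\vp=\GG(\cdot,z)y$ and
imaginary parts gives $|\GG(0,z)y|^2\le-\Im(y^*\GG(z,z)y)$. Hence
$\Psi=\GG(\cdot,0)$ satisfies
\begin{equation}\label{majorant}
\int_0^\infty\varrho^2\|\Psi\|^2dz\le
-\Im\int_0^\infty\varrho^2\tr\GG(z,z)\,dz .
\end{equation}
The right side is a non-negative harmonic function of $k\in D_+$. (Bounds of
this kind are used in \cite{LS}.)

The matrix $\Psi$ is an $H^2$ solution of \eqref{ode} with
$\Psi'(0)+i\Psi(0)=1$, so its columns are independent. Every $H^2$ solution
of \eqref{ode} satisfies
\[
|a(z)|^2-|b(z)|^2=2\int_z^\infty Y^*(\Im\mathcal H)Y\ge c\ep|Y(z)|^2,
\]
because $\mathcal H$ is bounded. So the forward amplitude of $\Psi$ is
invertible for all $z$. Let $\Theta$ be $\Psi$ multiplied on the right by
the constant matrix which makes $a(0)=1$. From now on $a,b$ are the
amplitudes of $\Theta$. The reflection matrix $F=ba^{-1}$ is analytic in
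$k$, and $1-F^*F\ge c\ep$. Since $\|F(0)\|\le1$, the constant matrix above,
which equals $\Theta'(0)+i\Theta(0)$, is bounded on $D_+$. Finally,
$W(\Theta,\Theta)=2i(b^Ta-a^Tb)$ is constant and integrable, hence zero.

\emph{Step 2: a sum rule.} Put
\[
\Phi=a^*(1-F^*F)a,\qquad N=\tr\big[F^*F(1-F^*F)^{-1}\big],\qquad
\Lambda=-\log\det(1-F^*F).
\]
Then $0\le\Lambda\le N$ and $\|F\|^2\le N$. Let $S_1=\Im(\beta+Q)$ and
$S_2=\Im Q$. From $\Phi'=-2Y^*(\Im\mathcal H)Y$ and $a'=i(\beta+Q+QF)a$ we
get
\begin{equation}\label{dets}
(\log\det\Phi)'=-2\tr S_1-2\EE,\qquad
(\log|\det a|^2)'=-2\tr S_1-2\Im\tr(QF),
\end{equation}
where, with $\Omega=(1-F^*F)^{-1}$,
\[
\EE=\tr[(\Omega-1)S_1]+\tr[F\Omega F^*S_1]+2\Re\tr[S_2F\Omega].
\]
Each of the first two terms lies between $c\ep N$ and $C\ep N$. The singular
values of $F\Omega$ are at most $N+\sqrt N$, so the last term is
$O(\ep q_0(N+\sqrt N))$. Thus, for small $\delta$,
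\begin{equation}\label{Ebound}
c\ep N-C\ep q_0^2\le\EE\le C\ep(N+q_0^2).
\end{equation}

Subtracting the identities \eqref{dets} gives $\Lambda'=2\EE-2\Im\tr(QF)$.
Integrating and using $|\tr(QF)|\le Cq_0\sqrt N$, we find
\[
c\ep\int_Z^{Z_1}N\le\Lambda(Z_1)+\frac C\ep\int_Z^\infty q_0^2 .
\]
As $\Lambda$ is bounded in $z$, $N$ is integrable. Hence $\Lambda(Z_1)\to0$
along a sequence $Z_1\to\infty$. It follows that
$\int_Z^\infty N\le C\ep^{-2}\int_Z^\infty q_0^2$, and that
\begin{equation}\label{sumrule}
\Lambda(Z,k)+2\int_Z^\infty\EE\,dz=\omega_Z(k):=2\Im\int_Z^\infty\tr(QF)\,dz .
\end{equation}
The last integral converges locally uniformly in $D_+$. So $\omega_Z$ is
harmonic, and $\omega_Z\to0$ pointwise as $Z\to\infty$.

\emph{Step 3: boundary values.} By \eqref{Ebound} and \eqref{sumrule},
\begin{equation}\label{positive}
0\le\Lambda(Z,k)\le\omega_Z(k)+C\,\Im k\int_Z^\infty q_0^2 .
\end{equation}
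The right side is a non-negative harmonic function. By Fatou's theorem, it
has finite boundary values almost everywhere on $I$, and these equal
$\omega_Z(k+i0)$. Their integral against harmonic measure is at most the
value of the function at the interior point. Hence $\omega_Z(\cdot+i0)\to0$
in measure on $I$.

Fix $k\in I$ at which $F(0,\cdot)$, the right side of \eqref{majorant} and
all $\omega_Z$ with $Z=0,1,2,\dots$ have finite boundary values. We also
require $\omega_Z(k+i0)\to0$ along a subsequence. Almost every $k$ has these
properties. The Cauchy data of $\Theta(\cdot,k+i\ep)$ converge, and
\eqref{majorant} bounds $\varrho\Theta(\cdot,k+i\ep)$ in $L^2$. This proves
(a). By \eqref{positive} with $Z=0$, the matrix $\Phi_0=(1-F^*F)(0,k+i0)$ is
positive definite. Since $a^*a-b^*b$ is constant for real $k$, this proves
(b).

In particular $a(z,k)$ is invertible, and $F,N,\Lambda$ at $k+i\ep$ converge
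to finite limits, locally uniformly in $z$. By \eqref{Ebound},
$\int_0^Z\EE\to0$ for fixed $Z$. Therefore \eqref{sumrule} gives
\[
\lim_{\ep\downarrow0}2\int_0^\infty\EE\,dz
=\omega_Z(k+i0)-\Lambda(Z,k+i0)\le\omega_Z(k+i0).
\]
Letting $Z\to\infty$ along the subsequence and using \eqref{Ebound} again,
we obtain
\begin{equation}\label{abel}
\ep\int_0^\infty N(z,k+i\ep)\,dz\to0\qquad(\ep\downarrow0).
\end{equation}

\emph{Step 4: return to the real frequency.} A subscript $\ep$ now means
evaluation at $k+i\ep$, and constants may depend on $k$. Since $\Phi_\ep$
decreases in $z$, we have $\Phi_\ep\le1$. Hence
\[
\|b_\ep\|^2\le N_\ep,\qquad \|a_\ep\|^2\le1+N_\ep .
\]
By \eqref{dets}, \eqref{Ebound} and \eqref{abel}, $\det\Phi_\ep\ge c$ on
$[0,1/\ep]$ for small $\ep$. So $\Phi_\ep\ge c$ there. Because
$a_\ep^Tb_\ep=b_\ep^Ta_\ep$, the matrix
\[
\YY_\ep=\begin{pmatrix}a_\ep&\bar b_\ep\\ b_\ep&\bar a_\ep\end{pmatrix}
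\qquad\text{satisfies}\qquad
\YY_\ep^*J\YY_\ep=\begin{pmatrix}\Phi_\ep&0\\0&-\bar\Phi_\ep\end{pmatrix}.
\]
Thus $\|\YY_\ep\|+\|\YY_\ep^{-1}\|\le C(1+N_\ep)^{1/2}$ on $[0,1/\ep]$.

The two block columns of $\YY_\ep$ solve \eqref{first} at $k+i\ep$ and
$k-i\ep$. Write the limit solution as $Y(\cdot,k)=\YY_\ep\Xi_\ep$. Then, on
$[0,1/\ep]$,
\[
\|\Xi_\ep'\|\le C\ep(1+N_\ep)\|\Xi_\ep\|,\qquad
\Xi_\ep(0)\to\tbinom10 .
\]
Fix $t\in(0,1)$, take $\ep=t/R$ and let $R\to\infty$. By Gronwall's
inequality and \eqref{abel}, $\|\Xi_\ep-\binom10\|\le Ct+o(1)$ on $[0,R]$.
The lower block row of $Y=\YY_\ep\Xi_\ep$ then gives
\[
\frac1R\int_0^R\|b(z,k)\|^2dz\le\frac{C\ep}t\int_0^\infty N_\ep\,dz
+(Ct+o(1))^2 .
\]
The upper limit is at most $Ct^2$, and $t$ is arbitrary. This proves (c).
\end{proof}

\begin{lemma}\label{inhom}
Let $k\in I$ be as in Lemma \ref{weyl}. Suppose that $U''+(\beta^2+P)U=g$ on
$(0,\infty)$, with $g/\varrho\in L^2$, and that $W(\Theta,U)\to0$ as
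$z\to\infty$. Then $\int_0^R(|U|^2+|U'|^2)=O(R)$ and
\[
\frac1R\int_0^R|U'-i\beta U|^2\to0,\qquad
\frac1R\int_0^RU^*\beta U\to|c_+|^2,
\]
where
\begin{equation}\label{cplus}
c_+=\frac1{2i}\Phi_0^{-1/2}\Big(W(\bar\Theta,U)(0)+\int_0^\infty\Theta^*g\,dz\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $W(\Theta,\Theta)=0$ and $W(\bar\Theta,\Theta)=2i\Phi_0$. Hence
$U=\Theta y_1+\bar\Theta y_2$ and $U'=\Theta'y_1+\bar\Theta'y_2$, where
\[
2i\Phi_0y_1=W(\bar\Theta,U),\qquad -2i\bar\Phi_0y_2=W(\Theta,U).
\]
The derivative of $W(\bar\Theta,U)$ is $\Theta^*g$, which is integrable by
Lemma \ref{weyl}(a). So $y_1\to\Phi_0^{-1/2}c_+$ and $y_2\to0$. By Lemma
\ref{weyl}(b),(c), the means of $a^*a$ and $b^*b$ over $[0,R]$ tend to
$\Phi_0$ and $0$. The amplitudes of $U$ are $ay_1+\bar by_2$ and
$by_1+\bar ay_2$, and the assertions follow from \eqref{ab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
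Countably many intervals $I$ cover all frequencies except the cut-off ones,
so it suffices to work in one of them. Fix $k\in I$ for which Lemma
\ref{lap} holds, and for which Lemma \ref{weyl} holds both for the given
medium and for its reflection in $z$. If $M=0$, the steps concerning $U$ are
simply omitted.

\emph{Existence.} Let $f\in\FF$ and $u_\ep=L_{k+i\ep}^{-1}f$. By Lemma
\ref{lap}, $\varrho u_\ep\to\varrho u$ in $L^2(X)$, where $L_ku=f$. Below,
$V$, $E$ and $\Pi$ are evaluated at $k+i\ep$ when they act on $u_\ep$. By
\eqref{Vbound}, $f-Vu_\ep\to f-Vu$ in $L^2(X')$. Lemma \ref{radiating} gives
\[
\Pi u_\ep=G_0(k+i\ep)(f-Vu_\ep)\longrightarrow
G_0(k)(f-Vu)=u_0\quad\text{in }L^2(X),
\]
and shows that $u_0$ is outgoing.

The vector $U_\ep=E^Tu_\ep$ belongs to $H^2(\RR)$ and solves
\[
U_\ep''+(\beta^2+P)U_\ep=g_\ep:=
E^T\big(f-V\Pi u_\ep-1_{\{q>\delta\}}VEU_\ep\big).
\]
Now $\Pi u_\ep$ converges in $L^2(X)$, $\varrho U_\ep$ converges in $L^2$,
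and $q1_{\{q>\delta\}}\le\varrho^2/\delta$. Hence $g_\ep/\varrho$ converges
strongly in $L^2$ to a limit $g/\varrho$, and $U_\ep\to U$ in
$C^1_{\rm loc}$. Since $\Theta_\ep$ and $U_\ep$ are in $H^2$,
\[
W(\Theta_\ep,U_\ep)(z)=-\int_z^\infty\Theta_\ep^Tg_\ep .
\]
By Lemma \ref{weyl}(a), this identity passes to the limit. So
$W(\Theta,U)\to0$ as $z\to\infty$, and Lemma \ref{inhom} applies. The same
is true as $z\to-\infty$. Thus $u=u_0+EU$ is outgoing. We have also obtained
(ii) and the limits in (iii).

\emph{Uniqueness.} Let $u$ be outgoing with $L_ku=0$. For each
$g\in C_c^\infty$, we have just constructed an outgoing $v$ with $L_kv=g$.
By Lemma \ref{reciprocity}, $\int gu=0$. Hence $u=0$.

\emph{Surjectivity.} By Lemmas \ref{radiating} and \ref{lap} and formula
\eqref{cplus}, the map $f\mapsto(c_+,c_-)$ is continuous on $\FF$. Given
$y\in\CC^M$, let $U=\chi\Theta\Phi_0^{-1/2}y$, where $\chi$ is smooth,
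vanishes for $z<0$ and equals $1$ for $z>1$. As $\varrho U\in L^2$, we have
$VEU\in L^2(X')$. So $v=EU-G_0(k)(VEU)$ is outgoing, and
\[
L_kv=E\big(U''+(\beta^2+P)U\big)+1_{\{q>\delta\}}EE^TVEU-VG_0(k)(VEU).
\]
The first term has compact support in $z$, and all three belong to $\FF$.
By uniqueness, $v$ is the solution constructed above for this source. Its
coefficients are $(c_+,c_-)=(y,0)$. The other end is treated in the same
way, so $\FF$ is mapped onto $\CC^{2M}$. The image of the dense subspace
$C_c^\infty$ is then a dense subspace of $\CC^{2M}$, that is, all of it.
\end{proof}

\section{Proof of Theorem \ref{teo2}}\label{sec teo2}

Take as core the interval $(-1,1)$ if $d=1$, and the rectangle
$(-1,1)\times(-\frac15,\frac15)$ if $d=2$. Let $n=n_{co}$ in the core and
$n=n_\infty<n_{co}$ outside. Order the $\beta_l$ decreasingly. As
$k\to\infty$, the number $k^2n_{co}^2-\beta_l^2$ tends to the $l$-th
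Dirichlet eigenvalue of the core. For $l\le4$, this eigenvalue is
$\lambda_0+l^2\pi^2/4$, with $\lambda_0=0$ or $25\pi^2/4$. Hence, for
$l,j\le4$,
\[
\beta_l+\beta_j=s_k-(l^2+j^2+o(1))t_k,\qquad
s_k=2kn_{co}-\frac{\lambda_0}{kn_{co}},\quad t_k=\frac{\pi^2}{8kn_{co}} .
\]
The smallest values of $l^2+j^2$ are $2,5,8,10,13,17$. Fix a large $k_0$ and
define $K_0,K_1$ by
\[
\KK=[K_0-K_1,K_0+K_1]=[s_{k_0}-14t_{k_0},\,s_{k_0}-9t_{k_0}].
\]
For $k$ in a small compact interval $I$ around $k_0$, for $K\in\KK$ and for
$l\le3$, we then have:
\begin{enumerate}[(N1)]
\item $\beta_1^2,\beta_2^2,\beta_3^2$ are simple, and $\beta_1+\beta_3$,
$\beta_2+\beta_3$ are interior points of $\KK$;
\item $K-\beta_l>kn_\infty$, and $K-\beta_l=\beta_j$ is possible only if
$\{l,j\}$ is $\{1,3\}$ or $\{2,3\}$;
\item $K+\beta_l$ and $2K-\beta_l$ exceed $kn_{co}$.
\end{enumerate}
Choose a real $w\in C_c^\infty$ with $\int we_le_3\ne0$ for $l=1,2$ and all
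$k\in I$, shrinking $I$ if necessary. Take $h$ so large that
$\{|x|\le h\}$ contains the core and the support of $w$. For $l=1,2$, set
\[
\gamma_l(K)=\frac{\int we_le_3\,dx}{2\sqrt{\beta_l\beta_3}}\;
\chi(K-\beta_l-\beta_3).
\]
Here $\chi$ is a smooth bump function equal to $1$ near $0$. We take it so
narrow that the supports of $\gamma_1$ and $\gamma_2$ are disjoint intervals
interior to $\KK$.

Write $K=\theta'(z)$, $\alpha=\eta z^{-1/2}$ with $\eta\le1$,
$(\xi_1,\xi_2,\xi_3)=(\beta_1,\beta_2,-\beta_3)$ and
$\tilde e_l=\beta_l^{-1/2}e_l$. For real functions $\sigma_l(K)$, consider
on $z\ge1$ the system
\begin{equation}\label{three}
\begin{aligned}
-ic_l'&=(\xi_l+\alpha^2\sigma_l)c_l+\alpha\gamma_le^{i\theta}c_3,\qquad l=1,2,\\
-ic_3'&=(\xi_3+\alpha^2\sigma_3)c_3
-\alpha e^{-i\theta}(\gamma_1c_1+\gamma_2c_2).
\end{aligned}
\end{equation}
It conserves the Hermitian form
$[c,y]=c_1\bar y_1+c_2\bar y_2-c_3\bar y_3$, of signature $(2,1)$. We put
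$\|\vp\|_*=\|e^{\mu|x|}\vp\|_{L^2(\RR^d)}$ for a small $\mu>0$.

\begin{lemma}\label{quasi}
Smooth real $\sigma_l$, independent of $\eta$, can be chosen so that the
following holds. To each solution $c$ of \eqref{three} there corresponds,
linearly, a function $v_c$ which vanishes for $z\le1$, lies in
$e^{-\mu|x|}H^2$ locally in $z$, and satisfies, for $z\ge1$,
\begin{gather*}
\Big\|v_c-\sum_lc_l\tilde e_l\Big\|_*
+\Big\|\de_zv_c-\sum_li\xi_lc_l\tilde e_l\Big\|_*\le Cz^{-1/2}|c(z)|,\\
\|L_kv_c\|_*\le Cz^{-3/2}|c(z)| .
\end{gather*}
\end{lemma}

\begin{proof}
Put $c_{l,j}=c_le^{ij\theta}$. By \eqref{three},
\begin{align*}
-ic_{l,j}'&=(\xi_l+jK+\alpha^2\sigma_l)c_{l,j}+\alpha\gamma_lc_{3,j+1},
\qquad l=1,2,\\
-ic_{3,j}'&=(\xi_3+jK+\alpha^2\sigma_3)c_{3,j}
-\alpha(\gamma_1c_{1,j-1}+\gamma_2c_{2,j-1}).
\end{align*}
We look for real functions $\Psi_{l,j}(x;K)$, smooth in $K\in\KK$, and set
\[
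v=\sum_{l=1}^3\Big(\tilde e_lc_{l,0}+\alpha\sum_{j=\pm1}\Psi_{l,j}c_{l,j}
+\alpha^2\sum_{j=0,\pm2}\Psi_{l,j}c_{l,j}\Big).
\]
Apply $L_k=\de_z^2+T_k+\alpha w(e^{i\theta}+e^{-i\theta})$. Every
coefficient depending on $K$ carries a factor $\alpha$. So the terms in
which a derivative falls on $\alpha$ or $K$ are $O(z^{-3/2}|c|)$, as are the
terms of order $\alpha^3$ and higher. The terms of order $\alpha^0$ cancel.

The terms of order $\alpha$ cancel if
\begin{align*}
(T_k-(K-\beta_l)^2)\Psi_{l,-1}
&=-w\tilde e_l+\gamma_l\cdot(K+\beta_3-\beta_l)\tilde e_3,\qquad l=1,2,\\
(T_k-(K-\beta_3)^2)\Psi_{3,1}
&=-w\tilde e_3+\sum_{l=1,2}\gamma_l\cdot(K+\beta_l-\beta_3)\tilde e_l,
\end{align*}
and if $(T_k-(K+\beta_l)^2)\Psi_{l,j}=-w\tilde e_l$ for
$(l,j)=(1,1),(2,1),(3,-1)$. The last three operators are invertible by (N3).
By (N2), the inverses of the others are singular only at
$K=\beta_l+\beta_3$. There they have a simple pole, in the direction $e_3$
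for the first equation and $e_l$ for the second. By the choice of
$\gamma_l$, the corresponding component of the right side vanishes at that
point. So the solutions are smooth in $K$.

The terms of order $\alpha^2$ cancel if, for $j=0,\pm2$,
\[
(T_k-(\xi_l+jK)^2)\Psi_{l,j}=R_{l,j}+2\delta_{j0}\,\xi_l\sigma_l\tilde e_l .
\]
Here $R_{l,j}$ is real, smooth in $K$, and determined by the functions
already constructed. For $j=\pm2$, the operator is invertible by (N3). For
$j=0$, we choose the real number $\sigma_l(K)$ which makes the right side
orthogonal to $e_l$, and apply the reduced resolvent.

All the spectral parameters stay above the essential spectrum of $T_k$.
Hence the $\Psi_{l,j}$ and their $K$-derivatives are bounded in
$e^{-\mu|x|}H^2$. To obtain $v_c$, multiply $v$ by a smooth cut-off which
vanishes for $z\le1$ and equals $1$ for $z\ge2$.
\end{proof}

Let $\NN$ be the space of solutions of \eqref{three} with
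$R^{-1}\int_1^R|c_3|^2\to0$.

\begin{lemma}\label{cross}
There is $\eta_0>0$ such that, for $0<\eta\le\eta_0$ and $k\in I$, every
solution of \eqref{three} satisfies $|c(z)|\le Cz^{1/10}|c(1)|$, and every
$c\in\NN$ tends to $0$ as $z\to\infty$.
\end{lemma}

\begin{proof}
Call a component of $\{z:K(z)\in\operatorname{supp}\gamma_l\}$ an
$l$-\emph{interval}. Since $K$ is periodic in $\log z$, there are
$O(\log z)$ such intervals up to $z$. Far from the origin, each of them, and
each gap between consecutive ones, has length comparable to its distance
from the origin. For $l=1,2$, the modulus $|c_l|$ changes only on
$l$-intervals, and $|c_3|$ is constant on each gap.

Let $[z_-,z_+]$ be an $l$-interval, with $\ell=z_-$ large. All constants
below are independent of $\ell$, $\eta$ and $k\in I$. Put
$y_j=c_j\exp(-i\int_1^z(\xi_j+\alpha^2\sigma_j))$. On this interval,
\begin{equation}\label{two}
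y_l'=igy_3,\qquad y_3'=-i\bar gy_l,\qquad g=\alpha\gamma_le^{i\phi},
\end{equation}
where $\phi'=K-\beta_l-\beta_3+\alpha^2(\sigma_3-\sigma_l)$. Here $|\phi''|$
is comparable to $1/\ell$, and $\phi'$ has one zero $z_*$, near which
$\gamma_l$ is a nonzero constant. For $z$ between $z_\pm$ and $z_*$, put
$\Gamma_\pm(z)=\int_{z_\pm}^zg$. Van der Corput's lemma and stationary phase
\cite[Ch.~VIII]{St} give
\[
|\Gamma_\pm(z)|\le\frac{C\eta}{1+|z-z_*|/\sqrt\ell},\qquad
|\Gamma_-(z_*)-\Gamma_+(z_*)|=\Big|\int_{z_-}^{z_+}g\Big|\ge C^{-1}\eta .
\]
In particular, $\int|g||\Gamma_\pm|^2\le C\eta^3$.

On either side of $z_*$, set $\zeta_1=y_l-i\Gamma y_3$ and
$\zeta_2=y_3+i\bar\Gamma y_l$, with $\Gamma=\Gamma_\pm$. Then
\[
\zeta_1'=-\Gamma\bar g\,\zeta_1-i\Gamma^2\bar g\,y_3,\qquad
\zeta_2'=-\bar\Gamma g\,\zeta_2+i\bar\Gamma^2g\,y_l .
\]
Let $S$ be the maximum of $|(y_l,y_3)|$ on $[z_-,z_+]$. Since
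$\Re(\Gamma\bar g)=\frac12(|\Gamma|^2)'$, each of the quantities
$e^{|\Gamma|^2/2}|\zeta_j|$ varies by at most $C\eta^3S$ on either side of
$z_*$. So $|(y_l,y_3)|$ varies by at most $C\eta S$ on the interval. For
small $\eta$, each interval therefore multiplies $|c|$ by at most $1+C\eta$.
This gives the growth bound.

Let $s=|y_3(z_-)|+|y_3(z_+)|$. Both one-sided values of $\zeta_2$ at $z_*$
have modulus at most $s+C\eta^3S$. Using one of them, and then their
difference, we get
\[
|y_3(z_*)|\le s+C\eta S,\qquad \eta|y_l(z_*)|\le Cs+C\eta^3S .
\]
For small $\eta$, it follows that $S\le Cs/\eta$. If $c\in\NN$, the constant
values of $|c_3|$ on the gaps tend to $0$. Hence $S\to0$ along the intervals
of both types, and $c(z)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
Fix $k\in I$ and $0<\eta\le\eta_0$. By Lemma \ref{cross}, the conserved form
vanishes on $\NN$, so $\dim\NN\le1$. The form is positive definite on the
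two-dimensional space $\{c:c_3(1)=0\}$. Hence there is a solution $c^0$ with
\begin{equation}\label{c0}
[c^0,c^0]>0,\qquad [c,c^0]=0\quad\text{for all }c\in\NN .
\end{equation}
Put $f=L_kv_{c^0}$. By the two lemmas, $\|f(\cdot,z)\|_*\le Cz^{-7/5}$, so
$f$ is admissible. Suppose that $u$ is an outgoing solution of $L_ku=f$.

Define the flux pairing
\[
\{u,v\}(z)=\frac1{2i}\int(\bar v\,\de_zu-u\,\de_z\bar v)\,dx,
\qquad\text{so that}\qquad
\{u,v\}'=\frac1{2i}\int(\bar v\,L_ku-u\,\overline{L_kv})\,dx .
\]
By the two lemmas, $\{v_{c^0},v_{c^0}\}\to[c^0,c^0]$ as $z\to\infty$. Thus
\begin{equation}\label{flux}
\Im\int f\,\overline{v_{c^0}}=[c^0,c^0]>0 .
\end{equation}

Let $\mathfrak m(z)=1+\|e^{-\mu|x|}(|u|+|\de_zu|)\|_{L^2(\RR^d)}$. By
\eqref{tube}, $\int_1^R\mathfrak m^2\le CR$. So, for every solution $c$ of
\eqref{three}, the integral
\[
\omega(c)=\frac1{2i}\int\big(f\,\overline{v_c}-u\,\overline{L_kv_c}\big)
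\]
converges absolutely, and $\{u,v_c\}(z)=\omega(c)+O(z^{-3/10})$. As the
conserved form is non-degenerate, there is a solution $c^u$ such that
$\omega(c)=[c^u,c]$ for all $c$.

Let $A=(a_1,a_2,b_3)$ consist of the indicated amplitudes \eqref{ab} of
$U=E^Tu$. Lemma \ref{quasi} gives
$\{u,v_c\}=[A,c]+O(z^{-2/5}\mathfrak m)$. Hence
\[
[A(z)-c^u(z),c(z)]=O(z^{-3/10}\mathfrak m(z))
\]
for every $c$. The fundamental matrix of \eqref{three} preserves the form,
so its inverse is also $O(z^{1/10})$. Therefore
$A-c^u=O(z^{-1/5}\mathfrak m)$.

The radiation condition gives $R^{-1}\int_1^R|b_3|^2\to0$, so $c^u\in\NN$.
By \eqref{c0}, $\omega(c^0)=0$, that is,
$\int f\,\overline{v_{c^0}}=\int u\bar f$. Now Lemma \ref{reciprocity} gives
\[
\Im\int f\,\overline{v_{c^0}}=-\Im\int f\bar u\le0,
\]
which contradicts \eqref{flux}.
\end{proof}

\begin{remark}\label{rem}
Exceptional frequencies do occur in Theorem \ref{teo1}, already for
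$p=O(1/|z|)$. Fix $k\in I$ and take $p=2\alpha w\cos\theta$ with
$\alpha=\eta/z$. Let $K=\theta'$ be smooth, take values in $\KK$ and equal
$\beta_1+\beta_3+1/z$ for large $z$. Lemma \ref{quasi} holds with the same
proof.

For large $z$, only the coupling \eqref{two} with $l=1$ is present. In the
variable $t=\log z$, the vector $(e^{-i\phi/2}y_1,e^{i\phi/2}y_3)$ solves a
linear system with matrix
\[
i\begin{pmatrix}-1/2&\eta\gamma_1\\-\eta\gamma_1&1/2\end{pmatrix}+O(e^{-t}).
\]
If $0<|\eta\gamma_1|<1/2$, all solutions of the limit system are periodic,
and the second component of a nonzero one does not vanish identically. Since
the error is integrable, every nonzero solution of the full system is
asymptotic to a nonzero periodic one. Thus all solutions of \eqref{three}
are bounded, and $\NN$ consists of those with $c_1=c_3=0$ for large $z$. A
solution $c^0$ as in \eqref{c0} again exists, and the proof above gives an
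admissible $f$ with no outgoing solution at this frequency.
\end{remark}

\end{document}
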